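\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\EE}{{\cal E}}
\newcommand{\FF}{{\cal F}}
\newcommand{\NN}{{\cal N}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp uniqueness theorems for an obstacle problem of logistic type with fractional Laplacian on an arbitrary open set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study positive solutions of $\max\{-\Delta^{\alpha/2}u-au,\,u-h\}=0$, $0<\alpha\le2$, with zero exterior condition on an arbitrary open set $D\subset\BR^d$ (connected if $\alpha=2$). Uniqueness was known for bounded Lipschitz domains and a special obstacle. We prove that, unless $a$ is the bottom of the spectrum, uniqueness holds in a growth class described by an integral test. This class contains all solutions if $D$ is bounded, and all bounded solutions if $d\le\alpha$. We also prove that, outside a countable set of values of $a$, uniqueness holds with no growth condition (for subexponential growth if $\alpha=2$). For $d>\alpha$ both results are optimal: the integral test is necessary, and the exceptional set may contain any prescribed countable set.
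\end{abstract}

\section{Introduction}

Let $d\ge1$, $\alpha\in(0,2]$, and let $D$ be a nonempty open subset of $\BR^d$, connected if $\alpha=2$. We put $L=-\Delta^{\alpha/2}$ and write $\lambda_1^D$ for the bottom of the spectrum of $L$ on $D$ with zero exterior condition. Let $h:D\to(0,\infty]$ be measurable and bounded away from zero on compact subsets of $D$. For $a>0$ we consider the problem
\begin{equation}
\label{P}
\left\{
\begin{array}{l}
\max\{Lu-au,\;u-h\}=0\quad\mbox{on }D,\medskip\\
u>0\quad\mbox{on }D,\qquad u=0\quad\mbox{on }\BR^d\setminus D.
\end{array}
\right.
\end{equation}
The model obstacle is $h=\mathbb I_{D\setminus\overline D_0}$, which equals $+\infty$ on the closure of a set $D_0\subset D$ and $1$ elsewhere. With this obstacle, (\ref{P}) is the limit of degenerate logistic equations as the exponent of the absorption term tends to infinity (see \cite{DDM,K2}).

For the model obstacle and $a\in(\lambda_1^D,\lambda_1^{D_0})$, uniqueness was obtained by Dancer and Du \cite{DD} when $\alpha=2$, the domains $D,D_0$ are smooth and bounded, and $\overline D_0\subset D$. Klimsiak \cite{K1} extended it to $\alpha\in(0,2]$, $d\ge2$, bounded Lipschitz $D$ and Dirichlet regular $D_0$. His proof uses intrinsic ultracontractivity and two-sided bounds for the Green function, and so depends on the geometry of $D$.

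We remove all these assumptions and find out how far uniqueness extends. Call a nondecreasing function $\Phi:[1,\infty)\to[1,\infty)$ a {\em gauge} if $\Phi(2R)\le2\Phi(R)$, and consider the conditions
\begin{equation}
\label{growth}
\int_{|x|<R}u^2\,dx=O(R^\alpha\Phi(R)),\quad R\to\infty,
\end{equation}
\begin{equation}
\label{test}
\int_1^\infty\frac{dR}{R\,\Phi(R)}=\infty .
\end{equation}
Our results are as follows.
\begin{enumerate}[(A)]
\item If $a\ne\lambda_1^D$ and (\ref{test}) holds, then at most one solution satisfies (\ref{growth}). In particular, there is at most one solution in $L^p$ if $1\le p<\infty$ and $p(d-\alpha)\le2d$, and at most one integral solution in the sense of \cite{K1} (Theorem \ref{thA}).
\item For all but countably many $a$ there is at most one solution. No growth condition is needed if $\alpha<2$, and subexponential growth suffices if $\alpha=2$ (Theorem \ref{thB}).
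\item If $d>\alpha$ and (\ref{test}) fails, then for some smooth $D$ with $\lambda_1^D<a$ and $h\equiv1$ two different solutions satisfy (\ref{growth}). The exponent $2d/(d-\alpha)$ in (A) is also the best possible (Theorem \ref{thC}).
\item If $d>\alpha$, then for every countable $A\subset(0,\infty)$ there is a smooth $D$ with $\lambda_1^D=0$ such that, for $h\equiv1$, uniqueness fails at every $a\in A$ (Theorem \ref{thD}).
\end{enumerate}
Thus bounded solutions are unique for all $D$ and all $a\neq\lambda_1^D$ if and only if $d\le\alpha$.

Related results concern semilinear equations $Lu=f(x,u)$ in which $f(x,u)/u$ decreases strictly, at least on a set of positive measure. They go back to Brezis and Oswald \cite{BO}, and a version for general operators with compact resolvent is given in \cite{K3}. For $\alpha=2$ and unbounded domains, Berestycki and Graham \cite{BG} proved uniqueness under a spectral condition. Rossi and Tough \cite{RT} showed, without boundary regularity, that for reactions like $u-u^{1+\ell}$ bounded positive solutions are unique if $d\le2+4/\ell$, and that this bound is sharp. Problem (\ref{P}) corresponds formally to $\ell=\infty$, so for $\alpha=2$ our threshold agrees with theirs. These results do not cover (\ref{P}), which is linear off the contact set. We know of no earlier counterpart of (B) or (D).

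Uniqueness rests on one observation. If $u,v$ are solutions, then $v$ is a positive solution of the linear equation on the set $\{u>v\}$, while $(u-v)^+$ is a subsolution. This leads to the inequality of Proposition \ref{key}, in which neither the obstacle nor the boundary appears. The tool here is the ground state representation (see \cite{FLS}), used as in the Liouville theorem of Berestycki, Caffarelli and Nirenberg \cite{BCN}; see \cite{HRSV} for a nonlocal version. The test (\ref{test}) is of the type introduced by Karp \cite{Karp}; see also \cite{HKLS}.

For the counterexamples we first construct barriers for a Schr\"odinger operator $L+q$, and then replace $q$ by small holes of matching capacity. The effect of such holes is classical (see \cite{CiM,RaT}, and \cite{CM} for $\alpha<2$). We need, and prove, a version with pointwise error bounds on the whole space. The plan of starting from a Hardy-type potential and passing to a domain is also followed in \cite{RT}, where a random domain is built for $\alpha=2$, $d\ge7$ and the reaction $u-u^2$.

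\section{The fractional Laplacian on an open set}

Throughout,
\[
\beta=d+\alpha,\qquad \rho(x)=(1+|x|^2)^{-\beta/2},\qquad B_R=B(0,R).
\]
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\BR^d)$. Inequalities between functions hold a.e., and those involving $h$ hold a.e.\ on $D$. A {\em cutoff} is a compactly supported Lipschitz function $\chi:\BR^d\to[0,1]$; its support need not lie in $D$. We put $\chi_R(x)=1\wedge(2-|x|/R)^+$.

\subsection{Energy form}

For $\alpha<2$ we have $Lu(x)={\rm p.v.}\int(u(x)-u(y))J(x,y)\,dy$ with $J(x,y)=c_{d,\alpha}|x-y|^{-\beta}$, and we set
\begin{align*}
\EE(u,\eta)&=\frac12\iint(u(x)-u(y))(\eta(x)-\eta(y))J(x,y)\,dx\,dy,\\
\NN_v(f)&=\frac12\iint v(x)v(y)(f(x)-f(y))^2J(x,y)\,dx\,dy.
\end{align*}
For $\alpha=2$ we set $\EE(u,\eta)=\int\nabla u\cdot\nabla\eta$ and $\NN_v(f)=\int v^2|\nabla f|^2$. The integrand of $\NN_v$ is taken to be zero where $v$ vanishes. We also write
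\[
\EE^a(u,\eta)=\EE(u,\eta)-a(u,\eta).
\]
Let $\FF=H^{\alpha/2}(\BR^d)$. For open $U$, let $\FF_U$ be the closure of $C_c^\infty(U)$ in $\FF$, and let $\FF_U^c$ consist of its elements with bounded support. Then $\lambda_1^U=\inf\{\EE(\eta,\eta):\eta\in\FF_U,\ \|\eta\|=1\}$. By $\FF^\loc$ (resp.\ $\FF_U^\loc$) we denote the set of all $u$ such that $\chi u\in\FF$ (resp.\ $\chi u\in\FF_U$) for every cutoff $\chi$ and, if $\alpha<2$, $\int|u|\rho<\infty$.

The following standard facts (see \cite{FOT,McLean}) are used without comment.
\begin{enumerate}[(i)]
\item A Lipschitz function of finitely many elements of $\FF^\loc$ belongs to $\FF^\loc$. If $\eta\in\FF$ and $|\eta|\le\eta'\in\FF_U$, then $\eta\in\FF_U$. If $U$ is smooth, then each $u\in\FF^\loc$ vanishing a.e.\ off $U$ belongs to $\FF_U^\loc$.
\item For $u\in\FF^\loc$, the functional $\EE(u,\cdot)$ is bounded on each $\FF_{B_R}$, and $\EE(u,\eta)=(u,L\eta)$ for $\eta\in C_c^\infty(\BR^d)$. If $u,\eta\ge0$ and $u\eta=0$, then $\EE(u,\eta)\le0$.
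\item If $\psi\in C^{1,1}_\loc(\BR^d)$ is bounded, then $\psi\in\FF^\loc$, $L\psi$ is locally bounded and $\EE(\psi,\eta)=(L\psi,\eta)$ for $\eta\in\FF$ with bounded support. Moreover, $|L\rho|\le C\rho$ (see \cite{BV}).
\end{enumerate}

Expanding the integrands gives the identity
\begin{equation}
\label{ims}
\EE(fv,fv)=\EE(v,f^2v)+\NN_v(f).
\end{equation}
For $v\ge0$ put $T_v(R)=\int_{|y|>R}v(y)|y|^{-\beta}dy$ if $\alpha<2$, and $T_v=0$ if $\alpha=2$. Then
\begin{equation}
\label{cut}
\NN_v(\chi_R)\le CR^{-\alpha}\int_{B_{4R}}v^2+C\,T_v(R)\int_{B_{4R}}v .
\end{equation}
Indeed, for $x,y\in B_{4R}$ use $2v(x)v(y)\le v(x)^2+v(y)^2$. Any other pair that contributes has, up to order, $x\in B_{2R}$ and $|y|\ge4R$, so that $|x-y|\ge|y|/2$.

\subsection{Kato's inequality}

\begin{lemma}
\label{kato}
Let $U$ be open, $z\in\FF^\loc$ and $f\in L^2_\loc(\BR^d)$. Suppose that $\EE(z,\eta)\le(f,\eta)$ for all $\eta\in\FF_U^c$ with $0\le\eta\le z^+$. Then $\EE(z^+,\eta)\le(f\mathbf 1_{\{z>0\}},\eta)$ for all nonnegative $\eta\in\FF_U^c$.
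\end{lemma}
\begin{proof}
By density we may take $0\le\eta\in C_c^\infty(U)$. Let $\Theta_n(0)=0$ and $\Theta_n'(t)=1\wedge nt^+$. Convexity of $\Theta_n$ gives $\EE(\Theta_n(z),\eta)\le\EE(z,\eta\Theta_n'(z))$. Since $0\le\eta\Theta_n'(z)\le Cz^+$, we get $(\Theta_n(z),L\eta)\le(f,\eta\Theta'_n(z))$. Now let $n\to\infty$.
\end{proof}

\subsection{Green function and equilibrium measures}
\label{secG}

Let $d>\alpha$, and let $G$ be the convolution kernel of $(L+1)^{-1}$ on $\BR^d$. It is continuous off the origin, $G(x)\le C|x|^{\alpha-d}$, and $G(x)/\rho(x)$ has a finite limit as $|x|\to\infty$. For $\alpha<2$ this follows by integrating the bounds and asymptotics of the stable density \cite{BlG}; for $\alpha=2$ the limit is zero. We write $G\mu=G*\mu$.

Each closed ball carries a $1$-equilibrium measure $\mu$, for which $G\mu\in\FF$, $G\mu\le1$, and $G\mu=1$ on the ball (see \cite[Chapter 2]{FOT}). If the radius is $r$, then by scaling the mass of $\mu$ equals
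\[
\inf\{r^{d-\alpha}\EE(f,f)+r^d\|f\|^2:\ f\in C_c^\infty(\BR^d),\ f\ge1\mbox{ on }B_1\}.
\]
Hence the mass is continuous in $r$, tends to $0$ as $r\to0$, and is at least $cr^{d-\alpha}$.

\section{Sub- and supersolutions of the obstacle problem}

\begin{definition}
Let $u\in\FF^\loc$, $u\ge0$ and $u\le h$. We call $u$
\begin{enumerate}[(a)]
\item a {\em solution} to (\ref{P}) if $u\in\FF_D^\loc$, $u\not\equiv0$ and $\EE^a(u,\eta)\ge0$ for all $\eta\in\FF_D^c$ with $u+\eta\le h$;
\item a {\em subsolution} if $u\in\FF_D^\loc$ and $\EE^a(u,\eta)\le0$ for all nonnegative $\eta\in\FF_D^c$;
\item a {\em supersolution} if $\EE^a(u,\eta)\ge0$ for all $\eta\in\FF^c_D$ with $0\le\eta\le h-u$.
\end{enumerate}
\end{definition}

For bounded $D$ we have $\FF_D^\loc=\FF_D^c=\FF_D$, and (a) is the variational inequality used in \cite{K1}. A solution is both a subsolution and a supersolution. By (\ref{ims}), every subsolution satisfies
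\begin{equation}
\label{cacc}
\EE^a(\chi u,\chi u)\le\NN_u(\chi)\quad\mbox{for every cutoff }\chi.
\end{equation}

\begin{lemma}
\label{pos}
Every solution $u$ is bounded away from zero on compact subsets of $D$.
\end{lemma}
\begin{proof}
Let $U$ be open and relatively compact in $D$, connected if $\alpha=2$, and so large that $u\not\equiv0$ on $U$. Take $c>0$ with $c\le h$ on $U$. If $\eta\in\FF_U^c$ and $0\le\eta\le(c-u)^+$, then $u+\eta\le h$, so $\EE(c-u,\eta)\le-a(u,\eta)\le0$. By Lemma \ref{kato}, the function $u\wedge c=c-(c-u)^+$ satisfies $L(u\wedge c)\ge0$ in $U$. It is nonnegative on $\BR^d$, so the claim follows from the strong maximum principle (see \cite[Section 2]{Sil} for $\alpha<2$).
\end{proof}

The next estimate is a weak form of the local boundedness of subsolutions (cf.\ \cite{DKP}).

\begin{proposition}
\label{local}
Every subsolution $u$ satisfies
\[
\|u\|_{L^2(B(z,1))}\le C\,(u*\rho)(z),\quad z\in\BR^d.
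\]
Consequently, if $u\in L^p$ for some $p\in[1,2]$, then $u\in L^2$. If $\alpha<2$, then $\int_{B_R}u^2=O(R^{d+2\beta})$.
\end{proposition}
\begin{proof}
We may assume that $z=0$ and $T:=\int u\rho<\infty$. Fix $k\ge\max(3,\beta/2)$ so large that $\FF\subset L^\tau$ for $\tau=(2k-2)/(k-2)$. Put $\theta=\chi_1$ and $\chi=\theta^k$. We claim that
\[
\NN_u(\chi)\le C\int\theta^{2k-2}u^2+CT^2.
\]
This is clear for $\alpha=2$. Let $\alpha<2$. If $2|x-y|\le\theta(x)\vee\theta(y)$, then $\theta(x)$ and $\theta(y)$ are comparable, so
\[
(\chi(x)-\chi(y))^2\le C\theta(x)^{k-1}\theta(y)^{k-1}|x-y|^2 .
\]
These pairs give the first term. For the other pairs, $|\chi(x)-\chi(y)|\le(1\wedge2|x-y|)^k$, and the left side vanishes unless $x$ or $y$ is in $B_2$. Hence $(\chi(x)-\chi(y))^2J(x,y)\le C\rho(x)\rho(y)$, which gives the second term.

By (\ref{cacc}) and the inequalities of Sobolev and H\"older,
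\[
\|\chi u\|_{L^\tau}^2\le C\int\theta^{2k-2}u^2+CT^2\le C\|\chi u\|_{L^\tau}^{2-2/k}\,T^{2/k}+CT^2 .
\]
Thus $\|\chi u\|_{L^\tau}\le CT$, and the estimate follows. To get the two consequences, square it and integrate in $z$. Then use Young's inequality for the first, and $\rho(y-z)\le C\rho(y)(1+|z|)^\beta$ for the second.
\end{proof}

Let $R^D$ and $R_1^D$ be the potential operators of order $0$ and $1$ of $L$ on $D$. Following \cite{K1}, a quasi-continuous $u\in L^1(D)$ with $0<u\le h$ is an {\em integral solution} if there is a nonnegative smooth measure $\nu$ such that $u=aR^Du-R^D\nu$ q.e., both potentials are finite q.e., and $\int(g-u)\,d\nu=0$ for all quasi-continuous $g$ with $u\le g\le h$.

\begin{proposition}
\label{integral}
Every integral solution belongs to $\FF_D$ and is a solution.
\end{proposition}
\begin{proof}
The resolvent identity gives $u=(a+1)R_1^Du-R_1^D\nu$ q.e. Hence $u\le(a+1)^n(R_1^D)^nu$ for all $n$. For $n\alpha>d$ the operator $(R_1^D)^n$ has a bounded kernel, so $u\in L^1\cap L^\infty$ and $R_1^Du\in\FF_D$. Using $R_1^D\nu\le(a+1)R_1^Du$ twice, together with symmetry, we get
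\[
\int R_1^D\nu\,d\nu\le(a+1)(u,R_1^D\nu)\le(a+1)^2\|u\|^2 .
\]
So $\nu$ has finite energy. By \cite[Theorem 2.2.2, Exercise 4.2.2]{FOT}, $u\in\FF_D$ and $\EE^a(u,\eta)=-\int\eta\,d\nu$ for quasi-continuous $\eta\in\FF_D$. If $u+\eta\le h$, the choice $g=u+\eta^+$ gives $\int\eta^+d\nu=0$, whence $\EE^a(u,\eta)\ge0$.
\end{proof}

The following existence result is needed only for the counterexamples. Its proof adapts the truncation argument of \cite[Theorem I.2.4]{Struwe}.

\begin{proposition}
\label{subsuper}
Let $h\equiv1$. Let $\underline u\not\equiv0$ be a subsolution and $\overline u$ a supersolution with $\underline u\le\overline u\le1$. Then there is a solution $u$ with $\underline u\le u\le\overline u$.
\end{proposition}
\begin{proof}
By Rellich's theorem, $\EE^a(\zeta,\zeta)+2\EE^a(\underline u,\zeta)$ attains its minimum on the convex set $\{\zeta\in\FF_D:0\le\zeta\le(\overline u-\underline u)\mathbf 1_{B_n}\}$, say at $\zeta_n$. Put $u_n=\underline u+\zeta_n$. Let $\eta\in\FF_D$ vanish off $B_n$ and satisfy $u_n+\eta\le1$. For $t\in(0,1)$ set
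\[
z=u_n+t\eta,\qquad\eta_1=(z-\overline u)^+,\qquad\eta_2=(\underline u-z)^+ .
\]
Then $\eta_1,\eta_2\le t|\eta|$, $\eta_1\le1-\overline u$ and $\underline u\le z-\eta_1+\eta_2\le\overline u$. Minimality gives $\EE^a(u_n,t\eta-\eta_1+\eta_2)\ge0$. Therefore
\begin{align*}
t\EE^a(u_n,\eta)&\ge\EE^a(u_n-\overline u,\eta_1)+\EE^a(\underline u-u_n,\eta_2)\\
&\ge\EE^a(\eta_1-t\eta,\eta_1)+\EE^a(\eta_2+t\eta,\eta_2)\ge-Ct^2,
\end{align*}
with $C$ depending only on $a$ and $\eta$. Letting $t\to0$ we get $\EE^a(u_n,\eta)\ge0$.

In particular, $u_n$ satisfies (\ref{cacc}) for each fixed cutoff $\chi$ and large $n$. So, along a subsequence, $u_n\to u$ a.e.\ and $\chi u_n\to\chi u$ weakly in $\FF_D$ for every $\chi$. Let $\eta\in\FF_D^c$ and $u+\eta\le1$. Take $\chi$ equal to $1$ on the support of $\eta$ and put $v_n=u_n-u$. Since $u_n+\eta-\chi^2v_n\le1$, for large $n$ we have by (\ref{ims})
\[
\EE^a(u_n,\eta)\ge\EE^a(u_n,\chi^2v_n)\ge\EE^a(u,\chi^2v_n)-\NN_{v_n}(\chi)-a\|\chi v_n\|^2 .
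\]
By weak and dominated convergence, the right side tends to $0$ and the left side to $\EE^a(u,\eta)$.
\end{proof}

\section{Uniqueness results}

\begin{lemma}
\label{picone}
Let $v$ be a solution, $g\in\FF_D^c$ and $0\le g\le h-v$. Then $\NN_v(g/v)\le\EE^a(g,g)$.
\end{lemma}
\begin{proof}
Put $g_n=g\wedge n$, $v_n=v+1/n$ and $\eta=g_n^2/v_n$. Then $\eta\in\FF_D^c$ and $0\le\eta\le n^2(h-v)$, so $\EE(v_n,\eta)=\EE(v,\eta)\ge a(v,\eta)$. By (\ref{ims}),
\[
\EE(g,g)\ge\EE(g_n,g_n)\ge a\int g_n^2\,\frac v{v_n}+\NN_{v_n}(g_n/v_n).
\]
Since $v>0$ on $D$, Fatou's lemma completes the proof.
\end{proof}

\begin{proposition}
\label{key}
Let $0<a\le b$. Let $u$ be a subsolution to {\rm(\ref{P})}, and let $v$ be a solution to {\rm(\ref{P})} with $a$ replaced by $b$. Put $w=(u-v)^+$. Then for every cutoff $\chi$,
\begin{equation}
\label{keyeq}
\NN_v(\chi w/v)+(b-a)\|\chi w\|^2\le\EE^a(\chi w,\chi w)\le\NN_w(\chi).
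\end{equation}
\end{proposition}
\begin{proof}
Since $0\le w\le h-v$, the first inequality is Lemma \ref{picone} with $g=\chi w$ and $b$ in place of $a$. For $\eta=\chi^2w$ we have $\EE^a(u,\eta)\le0$ and $\EE^a(v,\eta)\ge\EE^b(v,\eta)\ge0$. Also $\EE^a((u-v)^-,\eta)\le0$, because $(u-v)^-\eta=0$. Hence $\EE^a(w,\chi^2w)\le0$, and the second inequality follows from (\ref{ims}).
\end{proof}

We use (\ref{keyeq}) in two ways, according as $a=b$ or $a<b$. Each case needs a lemma.

\begin{lemma}
\label{cutoffs}
Let $\Phi$ be a gauge satisfying {\rm(\ref{test})}, and let $w\ge0$ be a locally square integrable function satisfying {\rm(\ref{growth})}. Then there are cutoffs $\chi^{(n)}$, equal to $1$ on $B_{2^n}$, such that $\NN_w(\chi^{(n)})\to0$.
\end{lemma}
\begin{proof}
By the Schwarz inequality, $\int_{B_R}w\le CR^{\beta/2}\Phi(R)^{1/2}$. Summing over dyadic annuli and using $\beta>1$, we get $T_w(R)\le CR^{-\beta/2}\Phi(R)^{1/2}$. Put $\Phi_j=\Phi(2^j)$. By (\ref{cut}), $\NN_w(\chi_{2^j})\le C\Phi_j$. The bilinear form associated with $\NN_w$ satisfies
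\[
|\NN_w(\chi_{2^i},\chi_{2^j})|\le C\,2^{-|i-j|\beta/2}(\Phi_i\Phi_j)^{1/2}.
\]
For $|i-j|\le1$ this is the Schwarz inequality. For $j\ge i+2$, only pairs with one point in $B_{2^{i+1}}$ and the other outside $B_{2^j}$ contribute, so the left side is at most $CT_w(2^j)\int_{B_{2^{i+1}}}w$. It follows that
\[
\NN_w\Big(\sum_jc_j\chi_{2^j}\Big)\le C\sum_jc_j^2\Phi_j .
\]
By (\ref{test}), for each $n$ there is $n'$ such that $S_n:=\sum_{j=n}^{n'}\Phi_j^{-1}\ge n$. The cutoff $\chi^{(n)}=S_n^{-1}\sum_{j=n}^{n'}\Phi_j^{-1}\chi_{2^j}$ satisfies $\NN_w(\chi^{(n)})\le C/S_n$.
\end{proof}

We say that $u$ has {\em subexponential growth} if $\int_{B_R}u^2=O(e^{\ve R})$ for every $\ve>0$.

\begin{lemma}
\label{liouville}
Let $u$ be a subsolution, of subexponential growth if $\alpha=2$, and let $0\le w\le u$. If $c\|\chi w\|^2\le\NN_w(\chi)$ for some $c>0$ and all cutoffs $\chi$, then $w=0$.
\end{lemma}
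\begin{proof}
Let $\alpha=2$ and $\ell=(2/c)^{1/2}$. Take $\chi$ equal to $1$ on $B_R$ and to $0$ off $B_{R+\ell}$, with $|\nabla\chi|\le1/\ell$. We get $\int_{B_{R+\ell}}w^2\ge2\int_{B_R}w^2$ for all $R$, which forces $w=0$.

Let $\alpha<2$ and $M(R)=R^{-d}\int_{B_R}w^2$. By (\ref{cut}),
\[
M(R)\le CR^{-\alpha}M(4R)+CT_w(R)M(4R)^{1/2}.
\]
Hence $M(R)\le4^{-2\beta-1}M(4R)+CT_w(R)^2$ for large $R$. By Proposition \ref{local}, $M(R)=O(R^{2\beta})$. Since $T_w$ is nonincreasing, iteration gives $M(R)\le CT_w(R)^2$ for large $R$. But then
\[
T_w(R)\le C\sum_{j\ge1}(2^jR)^{-\alpha}M(2^jR)^{1/2}\le CR^{-\alpha}T_w(R).
\]
As $T_w(R)$ is finite, it vanishes for large $R$, and so does $M(R)$.
\end{proof}

\begin{theorem}
\label{thA}
Assume that $a\ne\lambda_1^D$ and that $\Phi$ is a gauge satisfying {\rm(\ref{test})}. If $u$ is a solution to {\rm(\ref{P})} satisfying {\rm(\ref{growth})}, then $u\le v$ for every solution $v$. Hence at most one solution satisfies {\rm(\ref{growth})}. In particular, there is at most one
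\begin{enumerate}[\rm(i)]
\item solution, if $D$ is bounded;
\item integral solution;
\item solution in $L^p$, if $1\le p<\infty$ and $p(d-\alpha)\le2d$;
\item bounded solution, if $d\le\alpha$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $w=(u-v)^+\not\equiv0$. Apply (\ref{keyeq}) with $b=a$ and the cutoffs of Lemma \ref{cutoffs}. By Fatou's lemma, $\NN_v(w/v)=0$. Thus $w/v$ is a constant $c>0$ on $D$. For $\alpha<2$ this holds because $J>0$. For $\alpha=2$ it holds because $D$ is connected and $w/v\in W^{1,1}_\loc(D)$ by Lemma \ref{pos}.

Now $(1+c)v=u\le h$, so $h-v\ge ch/(1+c)$. Therefore Lemma \ref{picone} applies to a small multiple of $|g|$ for every $g\in C_c^\infty(D)$. It gives $\EE^a(g,g)\ge\EE^a(|g|,|g|)\ge0$, that is, $\lambda_1^D\ge a$. On the other hand, by (\ref{keyeq}),
\[
(\lambda_1^D-a)\|\chi^{(n)}w\|^2\le\NN_w(\chi^{(n)})\to0,
\]
so $\lambda_1^D\le a$. This contradiction proves that $u\le v$.

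In cases (i)--(iv), condition (\ref{growth}) holds with $\Phi\equiv1$. For (ii) use Proposition \ref{integral}. For (iii) use H\"older's inequality if $p\ge2$ and Proposition \ref{local} if $p<2$.
\end{proof}

\begin{theorem}
\label{thB}
If $\alpha=2$, consider only solutions of subexponential growth. Let $u$ and $v$ be solutions to {\rm(\ref{P})} with parameters $a$ and $b$, respectively. If $a<b$, then $u\le v$. Consequently, the set of $a>0$ for which {\rm(\ref{P})} has more than one solution is at most countable.
\end{theorem}
\begin{proof}
The first assertion follows from (\ref{keyeq}) and Lemma \ref{liouville}. Put $I(u)=\int\rho\arctan u$. For each $a$ with two different solutions $u_1,u_2$, the interval $(I(u_1\wedge u_2),I(u_1\vee u_2))$ is nonempty. By the first assertion, the intervals attached to different values of $a$ are disjoint.
\end{proof}

\begin{remark}
The value $a=\lambda_1^D$ must be excluded in Theorem \ref{thA}: if $D$ is bounded and $h\ge1$, all small positive multiples of the ground state are solutions. For $\alpha=2$ some growth condition is needed in Theorem \ref{thB}: if $D=\BR\times(0,\pi)$ and $h\equiv\infty$, both functions $\exp(\pm\sqrt{1-a}\,x_1)\sin x_2$ are solutions for every $a<1$.
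\end{remark}

\section{Non-uniqueness results}

In this section $d>\alpha$ and $h\equiv1$, so all solutions are bounded. A {\em perforated domain} is the complement of a locally finite union of disjoint closed balls. It is smooth, and it is connected if $d\ge2$. A {\em unit cube} is a set $z+[0,1)^d$ with $z\in\mathbb Z^d$.

\subsection{Replacing a potential by holes}

\begin{lemma}
\label{holes}
Let $q\ge0$ be a locally bounded Borel function, and let $a_k,\ve_k>0$ for $k\ge1$. Let $g_k$ be bounded functions that are uniformly continuous on each unit cube, and suppose that on each unit cube all but finitely many of them vanish. Then there are a perforated domain $D$, a Borel function $\omega:\BR^d\to[0,1]$ and functions $\xi_k\in\FF^\loc$ such that
\begin{enumerate}[\rm(a)]
\item $\omega=1$ off $D$; for each unit cube $Q$ we have $\int_Q\omega\le1/2$, and $Q\subset D$ if $q=0$ on $Q$;
\item $|\xi_k+g_k\omega|\le\ve_k\rho$;
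\item $|\EE^{a_k}(\xi_k,\eta)-(qg_k,\eta)|\le\ve_k(\rho,\eta)$ for all nonnegative $\eta\in\FF_D^c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Step 1. Fix a unit cube $Q$, and write $g=g_k$, $a=a_k$. Divide $Q$ into $n^d$ equal cubes $Q_i$ with centres $x_i$. Let $\Lambda_i$ be a closed ball centred at $x_i$ whose equilibrium measure $\mu_i$ has mass $\int_{Q_i}q$. If this integral is zero, we take $\Lambda_i=\emptyset$ and $\mu_i=0$. By Section \ref{secG} the radii are $O(n^{-d/(d-\alpha)})$, hence at most $1/(4n)$ for large $n$. Put
\[
\omega_Q=\sum_i\mathbf 1_{Q_i}G\mu_i,\qquad
\sigma_Q=\big(q\mathbf 1_Q-(a+1)\omega_Q\big)g\,dx-\sum_ig(x_i)\mu_i,
\]
and $\Xi_Q=G\sigma_Q+g\omega_Q$. The balls and $\omega_Q$ do not depend on $k$. We claim that
\begin{equation}
\label{claim}
\sup_{\BR^d}|\Xi_Q|/\rho\to0\quad\mbox{as }n\to\infty.
\end{equation}

Since $\int_{Q_i}G(x-y)\,dx\le Cn^{-\alpha}$ for all $y$, we have $\int\omega_Q\le Cn^{-\alpha}$. It follows that the measures $\sigma_Q$ are bounded in total variation and tend weakly to zero on $\overline Q$. Fix $s\in(0,1)$ and write $G=G'+G''$ with $G'=\chi_sG$. The function $y\mapsto G''(x-y)/\rho(x)$, as an element of $C(\overline Q)$, depends continuously on $x$ and converges as $|x|\to\infty$. These functions therefore form a relatively compact set, and so $\sup|G''\sigma_Q|/\rho\to0$.

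It remains to estimate $G'\sigma_Q+g\omega_Q$. This function vanishes at distance greater than $2$ from $Q$, so the weight $\rho$ plays no role. The absolutely continuous part of $\sigma_Q$ contributes $O(s^\alpha)$. If $x\notin Q_i$, then $|x-y|\le C\,{\rm dist}(x,\Lambda_i)$ for all $y\in Q_i$. Hence, for large $n$,
\[
\sum_{i:\,x\notin Q_i}G'\mu_i(x)\le C\int_{B(x,3s)}|x-y|^{\alpha-d}dy=O(s^\alpha).
\]
If $x\in Q_i$, the remaining terms are
\[
g(x)G\mu_i(x)-g(x_i)G'\mu_i(x)=(g(x)-g(x_i))G\mu_i(x)+g(x_i)G''\mu_i(x),
\]
and they tend to zero uniformly. As $s$ is arbitrary, (\ref{claim}) follows.

Step 2. Enumerate the unit cubes. For the $j$-th cube $Q$, choose $n$ so large that $\int\omega_Q\le1/2$ and $|\Xi_Q|\le2^{-j}\ve_k\rho/(a_k+1)$ for all $k$. This is possible because only finitely many $k$ matter. Let $D$ be the complement of all the balls, and let $\omega=\sum_Q\omega_Q$. Then (a) holds. For fixed $k$ put
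\[
\Xi=\sum_Q\Xi_Q,\qquad \xi_k=\sum_QG\sigma_Q=\Xi-g_k\omega .
\]
The series converge boundedly and $|\Xi|\le\ve_k\rho/(a_k+1)$, which gives (b). Moreover, $(L+1)\xi_k=\sum_Q\sigma_Q$ in the sense of distributions. Given a ball, $\xi_k$ is a finite sum of elements of $\FF$ plus a bounded function $\xi$ with $(L+1)\xi=0$ in that ball. By interior regularity $\xi$ is smooth there, so $\xi_k\in\FF^\loc$. The measures $\mu_i$ do not charge $D$, and therefore in $D$
\[
(L-a_k)\xi_k=qg_k-(a_k+1)g_k\omega-(a_k+1)\xi_k=qg_k-(a_k+1)\Xi .
\]
This gives (c).
\end{proof}

\begin{definition}
Let $q:\BR^d\to[0,\infty]$ be Borel, and let $\psi\in C^{1,1}_\loc(\BR^d)$ be bounded. We call $\psi$
\begin{enumerate}[(a)]
\item a {\em lower barrier at level $a$} if $0\le\psi\le1$ and, for some $\delta>0$, $(L+q-a)\psi\le-\delta\rho$ on $\{\psi>0\}$;
\item an {\em upper barrier at level $a$} if $\psi>0$ everywhere and there are $\delta>0$ and a set $S$ such that $(L+q-a)\psi\ge\delta\rho$ off $S$, and $\psi$ is bounded away from zero within distance $\sqrt d$ of $S$.
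\end{enumerate}
\end{definition}

Since an upper barrier is positive and continuous, any bounded set may be added to $S$.

\begin{proposition}
\label{transfer}
Let finitely or countably many barriers be given for the same $q$, each at its own level. Assume that every bounded set meets the supports of only finitely many of the lower barriers. Then there are a perforated domain $D$ and a function $\omega$ as in Lemma {\rm\ref{holes}(a)}, and for each barrier $\psi$ a function $\hat\psi$, with the following properties.
\begin{enumerate}[\rm(i)]
\item If $\psi$ is a lower barrier at level $a$, then $\hat\psi$ is a subsolution to {\rm(\ref{P})} and
\[
\psi(1-\omega)-\rho\le\hat\psi\le\psi(1-\omega).
\]
\item If $\psi$ is an upper barrier at level $a$, then $1\wedge K\hat\psi$ is a supersolution to {\rm(\ref{P})} for all large $K$, and for some $\ve>0$,
\[
\psi(1-\omega)+\ve\rho\le\hat\psi\le\psi+\rho .
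\]
\end{enumerate}
\end{proposition}
\begin{proof}
Enumerate the barriers as $\psi_k$, with data $a_k,\delta_k,S_k$. For a lower barrier put $g_k=\psi_k$. For an upper barrier let $E_k$ be the union of the unit cubes that meet neither $S_k$ nor $B_k$, and put $g_k=\psi_k\mathbf 1_{E_k}$. Note that $\psi_k$ is bounded away from zero off $E_k$. Replace $q$ by the supremum, over the upper barriers, of the functions
\[
\mathbf 1_{E_k}\big(\delta_k\rho-(L-a_k)\psi_k\big)^+/\psi_k .
\]
The new $q$ is locally bounded and does not exceed the old one. The inequalities for the lower barriers persist, and those for the upper barriers hold on $E_k$. Apply Lemma \ref{holes} with $\ve_k\le1/3$ small compared with $\delta_k$. We now drop the index $k$ and use $|(L-a)\rho|\le C\rho$.

(i) Put $z=\psi+\xi-\ve\rho$ and $\hat\psi=z^+$. The stated bounds follow from Lemma \ref{holes}(b). They show that $\hat\psi$ vanishes off $D\cap\{\psi>0\}$; in particular, $\hat\psi\in\FF_D^\loc$. For $\eta\in\FF_D^c$ with $0\le\eta\le z^+$, Lemma \ref{holes}(c) gives
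\[
\EE^a(z,\eta)\le\big((L+q-a)\psi+C\ve\rho,\eta\big)\le0 .
\]
By Lemma \ref{kato}, $z^+$ is a subsolution.

(ii) Put $\hat\psi=\psi+\xi+2\ve\rho$. The bounds again follow from Lemma \ref{holes}(b), and $\hat\psi\ge\psi$ off $E$. So for large $K$ the function $z=1-K\hat\psi$ is nonpositive off $E$. For $\eta\in\FF_D^c$ with $0\le\eta\le z^+$ we get
\[
\EE^a(\hat\psi,\eta)\ge\big((L+q-a)\psi-C\ve\rho,\eta\big)\ge0,
\]
that is, $\EE(z,\eta)\le-a(K\hat\psi,\eta)$. By Lemma \ref{kato}, the function $\overline u=1-z^+=1\wedge K\hat\psi$ satisfies $\EE(\overline u,\eta)\ge a(\overline u\mathbf 1_{\{\overline u<1\}},\eta)$ for all nonnegative $\eta\in\FF_D^c$. Thus it is a supersolution.
\end{proof}

\begin{lemma}
\label{two}
In the setting of Proposition {\rm\ref{transfer}}, let $\psi^-$ be a lower and $\psi^+$ an upper barrier at level $a$. Suppose that, along a sequence of unit cubes $Q_n$,
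\begin{equation}
\label{sep}
\sup_{Q_n}(\psi^++\rho)\big/\inf_{Q_n}\psi^-\to0 .
\end{equation}
Then $\hat\psi^-\not\equiv0$. If $a>\lambda_1^D$, then there is a solution $v\le C(\psi^++\rho)$, and it differs from every solution $u\ge\hat\psi^-$.
\end{lemma}
\begin{proof}
We have $\int_{Q_n}\hat\psi^-\ge\frac12\inf_{Q_n}\psi^--\sup_{Q_n}\rho$. So, by (\ref{sep}), the inequality $\hat\psi^-\le C(\psi^++\rho)$ fails for every $C$. It remains to find $v$. Choose $R$ with $\lambda_1^{D\cap B_R}<a$, and let $\varphi\ge0$ be a first eigenfunction for $D\cap B_R$. It is bounded, and by Lemma \ref{kato} its small multiples are subsolutions. They lie below $1\wedge K\hat\psi^+$, so Proposition \ref{subsuper} applies.
\end{proof}

\subsection{Necessity of the integral test}

\begin{theorem}
\label{thC}
Let $d>\alpha$, $a>0$, and let $\Phi$ be a gauge for which {\rm(\ref{test})} fails. Then there is a perforated domain $D$ with $\lambda_1^D<a$ on which {\rm(\ref{P})} with $h\equiv1$ has two different solutions. Both tend to zero at infinity and are bounded by
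\[
C|x|^{-(d-\alpha)/2}\Phi(|x|)^{1/2},\qquad|x|\ge1 .
\]
In particular, both satisfy {\rm(\ref{growth})}. For $\Phi(R)=(2+\log R)^2$ they belong to $L^p$ for every $p>2d/(d-\alpha)$.
\end{theorem}
\begin{proof}
By dilation, it is enough to treat one value of $a$. Put $\gamma=(d-\alpha)/2$.

Step 1. Let $F$ be positive and smooth on $[1,\infty)$, with
\begin{equation}
\label{symb}
|F^{(j)}(s)|\le Cs^{-j}F(s),\qquad j=1,2,3.
\end{equation}
Let $\psi$ be smooth on $\BR^d$ and equal to $|x|^{-\gamma}F(\log|x|)$ for large $|x|$. We claim that there are constants $\kappa_0$ and $\kappa_2>0$, depending only on $d$ and $\alpha$, such that
\begin{equation}
\label{expand}
\frac{L\psi(x)}{\psi(x)}=|x|^{-\alpha}\Big(\kappa_0-\kappa_2\frac{F''(s)}{F(s)}+O(s^{-3})\Big),\qquad s=\log|x|\to\infty .
\end{equation}
For $\alpha=2$ this is a direct computation, with $\kappa_0=\gamma^2$ and $\kappa_2=1$. Let $\alpha<2$. Changing $\psi$ on a bounded set changes $L\psi$ by $O(|x|^{-\beta})$, which is negligible. So we may extend $F$ smoothly, by zero on $(-\infty,0]$, and assume that $\psi(y)=|y|^{-\gamma}F(s+t)$ for all $y$, where $t=\log(|y|/|x|)$. By (\ref{symb}) and Taylor's formula, for some $m$,
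\[
F(s+t)=F(s)+F'(s)t+\tfrac12F''(s)t^2+O\big(s^{-3}F(s)|t|^3(1+|t|)^m\big),\quad t\in\BR.
\]
Multiply by $|y|^{-\gamma}$ and apply $L$ at $y=x$ term by term. For $0<\lambda<d-\alpha$ we have (see \cite{FLS})
\[
L|x|^{-\lambda}=\kappa(\lambda)|x|^{-\lambda-\alpha},\qquad
\kappa(\lambda)=2^\alpha\frac{\Gamma(\frac{\lambda+\alpha}2)\Gamma(\frac{d-\lambda}2)}{\Gamma(\frac\lambda2)\Gamma(\frac{d-\alpha-\lambda}2)} .
\]
So the first term gives $\kappa_0=\kappa(\gamma)$. Differentiating in $\lambda$, we see that the second is a multiple of $\kappa'(\gamma)$, and this is zero because $\kappa(\lambda)=\kappa(2\gamma-\lambda)$. For the last two terms, note that by scaling
\[
\int|y|^{-\gamma}|t|^jJ(x,y)\,dy=c_j|x|^{-\gamma-\alpha},\qquad 0<c_j<\infty,\quad j\ge2.
\]
This proves (\ref{expand}) with $\kappa_2=c_2/2$.

Step 2. By assumption, $\int_1^\infty dt/\Phi(e^t)<\infty$. For $s\ge1$ put
\[
W(s)=\int_1^\infty\frac{t^{1/4}}{(s+t)^{5/4}}\frac{dt}{\Phi(e^t)},\qquad
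H(s)=4\int_1^\infty\frac{t^{1/4}}{(s+t)^{1/4}}\frac{dt}{\Phi(e^t)} .
\]
Then $H'=-W$, $H(s)\to0$ as $s\to\infty$, and both functions satisfy (\ref{symb}). Integrating only over $[1,2]$ and over $[s/2,s]$, we get $W(s)\ge cs^{-5/4}$ and $W(s)\ge c/\Phi(e^s)$. The functions $F_0=W^{-1/2}$ and $F_1=F_0H^{1/2}$ also satisfy (\ref{symb}), and
\[
\frac{F_0''}{F_0}-\frac{F_1''}{F_1}=-\frac{\big(F_0^2(H^{1/2})'\big)'}{F_0^2H^{1/2}}=\frac{W^2}{4H^2}\ge cs^{-5/2}.
\]
Let $\psi_0,\psi_1$ be positive smooth functions equal, for large $|x|$, to constant multiples of $|x|^{-\gamma}F_i(\log|x|)$, $i=0,1$. They tend to zero at infinity, and so does $\psi_1/\psi_0$. We normalize them so that $2\psi_1\le\psi_0\le1$. By (\ref{expand}), $V=L\psi_0/\psi_0$ is bounded, and there is $R_0>\sqrt d$ such that
\[
(L-V)\psi_1\ge c|x|^{-\alpha}(\log|x|)^{-5/2}\psi_1\ge\rho,\qquad|x|\ge R_0 .
\]

Step 3. Take $a>\lambda_1^{(0,1)^d}$ so large that $a\ge V$ on $\BR^d$ and $(L-a)(\psi_0-\psi_1)\le-1$ on $B_{R_0}$. Put $q=(a-V)\mathbf 1_{\{|x|\ge R_0\}}$. At level $a$, the function $\psi^-=\psi_0-\psi_1$ is a lower barrier, while $\psi_1$ and $\psi_2=\psi_0+\psi_1$ are upper barriers with $S=B_{R_0}$. The domain $D$ of Proposition \ref{transfer} contains $(0,1)^d$, so $\lambda_1^D<a$.

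The pair $\psi^-,\psi_1$ satisfies (\ref{sep}). For large $K$ we have $\hat\psi^-\le1\wedge K\hat\psi_2$, so Proposition \ref{subsuper} gives a solution $u$ between these two functions. Lemma \ref{two} gives a solution $v\ne u$ with $v\le C(\psi_1+\rho)$. Both are bounded by $C\psi_0$, and $F_0(\log|x|)^2\le C\Phi(|x|)$.
\end{proof}

\begin{remark}
The two solutions are at most $1/2$ on a distant ball $D_0$ with $\overline D_0\subset D$, which we may take so small that $\lambda_1^{D_0}>a$. They then also solve (\ref{P}) with $h=\mathbb I_{D\setminus\overline D_0}$: given an admissible $\eta$, test with a small multiple of $\eta\wedge n$ and let $n\to\infty$. So the counterexample also applies to the model obstacle, with $\lambda_1^D<a<\lambda_1^{D_0}$.
\end{remark}

\subsection{Prescribing the exceptional values}

\begin{theorem}
\label{thD}
Let $d>\alpha$ and let $A\subset(0,\infty)$ be countable. There is a perforated domain $D$ with $\lambda_1^D=0$ such that {\rm(\ref{P})} with $h\equiv1$ has at least two solutions for every $a\in A$.
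\end{theorem}
\begin{proof}
Add the numbers $1/n$ to $A$, and enumerate $A=\{a_k\}$ without repetitions. We shall construct $q$ and barriers $\psi_k^\pm$ at level $a_k$ that satisfy (\ref{sep}) and the assumption of Proposition \ref{transfer}. This suffices. Indeed, $\hat\psi_k^-$ is then a nonzero bounded subsolution, so $\lambda_1^D\le a_k$ by (\ref{cacc}) and Lemma \ref{liouville}. Hence $\lambda_1^D=0$. Since $1$ is a supersolution, Proposition \ref{subsuper} gives a solution above $\hat\psi_k^-$, and Lemma \ref{two} gives a second one.

In both cases below, the sets $\Omega_k=\{\psi_k^->0\}$ are disjoint, and we define
\begin{equation}
\label{defq}
q=a_k-\frac{L\psi_k^-+\delta_k\rho}{\psi_k^-}\quad\mbox{on }\Omega_k,\qquad q=\infty\quad\mbox{off }\bigcup_k\Omega_k .
\end{equation}
Then $\psi_k^-$ is a lower barrier as soon as $q\ge0$. The inequality for $\psi_k^+$ has to be checked only on the sets $\Omega_j$.

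\medskip
{\em Case $\alpha=2$.} Here $d\ge3$. Choose circular cones $\Gamma_k$ with vertex $0$, each at a positive angle from the union of the others. Fix $k$ and orthogonal coordinates in which $\Gamma_k=\{x_1>M|x'|\}$, with $M\ge1$. For $R\ge k$ to be chosen, put
\[
\zeta=1-\frac{M^2|x'|^2+R^2}{x_1^2},\qquad\Omega_k=\{x_1>0,\ \zeta>0\},\qquad\psi=\psi_k^-=\zeta^2\mathbf 1_{\Omega_k}.
\]
On $\Omega_k$ we have $R\le x_1\le r:=|x|\le\sqrt2x_1$ and
\[
\partial_1\zeta=\frac{2(1-\zeta)}{x_1},\qquad x\cdot\nabla\zeta=\frac{2R^2}{x_1^2}>0,\qquad|\Delta\zeta|\le\frac{6+2(d-1)M^2}{x_1^2}.
\]
Hence, with constants $C$ and $C_1\ge1$ independent of $R$,
\[
\Delta\psi\ge x_1^{-2}\big(8(1-\zeta)^2-C\zeta\big)\ge x_1^{-2}(1-C_1\psi^2).
\]
Put $\ve=1/(8C_1)$ and $\delta_k=\ve/8$. Since $\rho\le r^{-2}$, (\ref{defq}) gives $q-a_k\ge-2C_1\psi r^{-2}$ on $\Omega_k$. So $q\ge0$ there if $R$ is large.

The function $f=r^{-1/2}$ satisfies $Lf\ge f/(4r^2)$ and $\nabla\psi\cdot\nabla f\le0$. Therefore, on $\Omega_k$,
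\begin{align*}
(L+q-a_k)\big((\psi+\ve)f\big)&=-\delta_k\rho f+(\psi+\ve)Lf-2\nabla\psi\cdot\nabla f+\ve(q-a_k)f\\
&\ge fr^{-2}\big(-\delta_k+\tfrac14(\psi+\ve)-2C_1\ve\psi\big)=\delta_kr^{-5/2}\ge\delta_k\rho .
\end{align*}
Let $S=\bigcup_{j\ne k}\Gamma_j$. For large $R$ there is a smooth $\vartheta:\BR^d\to[0,1]$ equal to $1$ on $\Omega_k$ and to $0$ within distance $\sqrt d$ of $S$. Then $\psi_k^+=\vartheta(\psi+\ve)f+1-\vartheta$ is an upper barrier. On the unit cubes that meet the axis of $\Gamma_k$ we have $\psi_k^-\to1$ and $\psi_k^+\to0$ at infinity, so (\ref{sep}) holds.

\medskip
{\em Case $\alpha<2$.} Now different regions interact through jumps. We take for $\Omega_k$ a chain of balls whose size increases with $a_k$.

Step 1 (geometry). Since $\beta/2<d$, we can fix $\beta/2<\theta_-<\theta_+<d$ and numbers $\theta_k\in(\theta_-,\theta_+)$ such that $\theta_j<\theta_k$ whenever $a_j<a_k$. The number $N\ge10$ will be fixed in Step 3, and after that the integers $n_k\ge k$ will be taken large. For $n\ge n_k$ let $B_{k,n}$ be the ball with centre $((1+1/k)N^n,0,\dots,0)$ and radius $r_{k,n}=N^{n\theta_k/d}$, and let $B^*_{k,n}$ be the concentric ball of radius $3r_{k,n}$. We call $n$ the generation of these balls. There are at most $n$ balls $B_{k,n}$ in generation $n$.

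We require that $\sqrt d\le r_{k,n}\le N^n/(30k^2)$ for $n\ge n_k$. Then for $x\in B^*_{k,n}$, $y\in B^*_{j,l}$ and $(k,n)\ne(j,l)$,
\begin{equation}
\label{dist}
\frac{N^{n\vee l}}{4(j\wedge k)^2}\le|x-y|\le3N^{n\vee l},
\end{equation}
and the factor $(j\wedge k)^2$ may be omitted if $n\ne l$. Also, $\rho\le CN^{-n\beta}$ on $B_{k,n}$.

Let $\phi(x)=((1-|x|^2)^+)^2$. The function $L\phi$ is continuous, and it is negative on $\partial B_1$. So $L\phi\le C_0\phi$ on $B_1$. Let $\phi^*\in C_c^\infty(B_3)$ satisfy $0\le\phi^*\le1$ and $\phi^*=1$ on $B_2$. Then $L\phi^*\ge0$ on $B_1$. Denote by $\phi_{k,n}$ and $\phi^*_{k,n}$ the copies of these functions under the similarity that takes $B_1$ to $B_{k,n}$. On $B_{k,n}$, for $l\ne n$, the function $I_l:=-L\phi_{k,l}$ satisfies
\begin{equation}
\label{flux}
cN^{l\theta_k-(n\vee l)\beta}\le I_l\le CN^{l\theta_k-(n\vee l)\beta},
\end{equation}
with $c,C$ depending only on $d$ and $\alpha$.

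Step 2 (the barriers). Put $\psi_k^-=\sum_{n\ge n_k}\phi_{k,n}$ and $\delta_k=1$. If $n_k$ is large, then $I_{n+1}\ge\rho$ on $B_{k,n}$, and (\ref{defq}) gives
\begin{equation}
\label{qlow}
q\ge a_k-C_0r_{k,n}^{-\alpha}\ge0\quad\mbox{on }B_{k,n}.
\end{equation}
Fix $k$ and define $\psi_k^+=\rho+P+P^*$, where
\[
P=\sum_{n\ge n_k}\frac{\phi_{k,n}}n,\qquad P^*=\sum_{j\ne k}\sum_{n\ge n_j}t_{j,n}\phi^*_{j,n},\qquad t_{j,n}=1\wedge\frac{N^{n(\theta_k-\theta_j)}}{n^4}.
\]
The terms of generation $l$ have total integral at most $CN^{l\theta_k}$ in $P$, and at most $Cl^{-3}N^{l\theta_k}$ in $P^*$. Condition (\ref{sep}) holds for the unit cubes containing the centres of the balls $B_{k,n}$, $n\to\infty$. It remains to show that $\psi_k^+$ is an upper barrier.

Step 3 (the $k$-th chain). On $B_{k,n}$, by (\ref{defq}),
\[
(L+q-a_k)P=\sum_{l\ne n}\Big(\frac1n-\frac1l\Big)I_l-\frac\rho n .
\]
The terms with $l>n$ are positive, and we keep only $l=n+1$. For $l=n-i$ we have $1/l-1/n\le i(i+1)/n^2$. By (\ref{flux}), the sum is at least
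\[
n^{-2}N^{n(\theta_k-\beta)}\big(cN^{\theta_k-\beta}-CN^{-\theta_k}\big),
\]
with $c,C$ depending only on $d$ and $\alpha$. Since $2\theta_k-\beta>2\theta_--\beta>0$, we can fix $N$ so that the bracket is positive for all $k$. Next, $P^*=0$ on $B_{k,n}$, and there (\ref{dist}) gives
\[
LP^*\ge-C_k\sum_{l\ge1}l^{-3}N^{l\theta_k-(n\vee l)\beta}\ge-C_k'n^{-3}N^{n(\theta_k-\beta)} .
\]
Finally, $(L+q-a_k)\rho\ge-C_k\rho$ and $\rho\le CN^{-n\beta}$. Adding these estimates, we obtain $(L+q-a_k)\psi_k^+\ge\rho$ on $B_{k,n}$ for all large $n$.

Step 4 (the other chains). Let $j\ne k$. On $B_{j,n}$ we have $L\phi^*_{j,n}\ge0$, so (\ref{dist}) gives
\begin{equation}
\label{other}
L\psi_k^+-\rho\ge-Cj^{2\beta}\sum_{l\ge1}N^{l\theta_k-(n\vee l)\beta}-CN^{-n\beta}\ge-C_1j^{2\beta}N^{n(\theta_k-\beta)} .
\end{equation}
Here $C_1$ is independent of $j,k,n$ and of the choice of the $n_i$. Consider the conditions
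\begin{equation}
\label{good}
N^{n|\theta_j-\theta_k|}\ge n^4,\qquad|a_j-a_k|\ge2C_0r_{j,n}^{-\alpha}+2C_1j^{2\beta}n^4N^{-n\alpha}.
\end{equation}
For fixed $j\neq k$ they hold for all large $n$. We take $n_j$ so large that they hold for all $k<j$ and $n\ge n_j$. Then, for each fixed $k$, they fail for only finitely many balls $B_{j,n}$.

Suppose that (\ref{good}) holds. If $a_j<a_k$, then $t_{j,n}=1$, so $\psi_k^+\ge1$ within distance $\sqrt d$ of $B_{j,n}$. If $a_j>a_k$, then $t_{j,n}\ge n^{-4}N^{n\alpha}N^{n(\theta_k-\beta)}$, because $\theta_j<d$. By (\ref{qlow}) and (\ref{good}), on $B_{j,n}$ we then have
\[
(q-a_k)\psi_k^+\ge\tfrac12(a_j-a_k)t_{j,n}\ge C_1j^{2\beta}N^{n(\theta_k-\beta)} .
\]
Together with (\ref{other}), this gives $(L+q-a_k)\psi_k^+\ge\rho$ on $B_{j,n}$.

Thus $\psi_k^+$ is an upper barrier, with $S$ equal to the union of the balls $B_{j,n}$ with $a_j<a_k$ and of finitely many other balls.
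\end{proof}

\begin{remark}
Theorems \ref{thB} and \ref{thD} show that, for $d>\alpha$ and $h\equiv1$, a set $A\subset(0,\infty)$ is contained in the non-uniqueness set of some $D$ if and only if it is at most countable. In particular, uniqueness can fail on a dense set of parameters. We do not prove that the non-uniqueness set can be made exactly equal to $A$.
\end{remark}

\end{document}
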